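\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{{\mathcal P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\per}{{*\mathrm{per}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\subjclass[2020]{49Q05, 49Q20, 35R11, 35B10}
\keywords{Constant nonlocal mean curvature, periodic surfaces, polarization}

\begin{document}

\title[Periodic nonlocal-CMC surfaces via reflections]
{Existence and symmetry of periodic nonlocal-CMC \\ surfaces via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cabr\'e, Csat\'o, and Mas on volume-constrained minimizers of the periodic fractional perimeter. Existence, cylindrical symmetry, and monotonicity on half a period all follow from one identity, which computes the change of perimeter under a polarization of $\Sph^1\times\R^{n-1}$. No rearrangement inequality and no heat kernel is used. The same identity yields the periodic rearrangement inequality with its case of equality. A comparison with a cube excludes straight cylinders below a volume that depends only on the dimension, for all fractional exponents at once.
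\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$. The nonlocal mean curvature of a set $E\subset\R^n$ at $x\in\partial E$ is
\begin{equation}\label{NMC}
H_s[E](x):=\lim_{\delta\downarrow0}\int_{\{|x-y|>\delta\}}dy\,\frac{1-2\chi_E(y)}{|x-y|^{n+s}}.
\end{equation}
It is the first variation of the fractional perimeter of Caffarelli, Roquejoffre, and Savin \cite{CRS}. Surfaces on which it is constant are called nonlocal-CMC surfaces.

We are interested in the periodic ones, which correspond to Delaunay's surfaces of revolution. Perturbative examples were built near straight cylinders in \cite{CFSW,CFW1} and near arrays of balls in \cite{CFW2}. The variational approach began with D\'avila, del Pino, Dipierro, and Valdinoci \cite{DDDV}. For sets that are $2\pi$-periodic in the first variable of $x=(x_1,x')\in\R\times\R^{n-1}$, they introduced
\begin{equation}\label{P}
\PP_s[E]:=\int_{E\cap\{-\pi<x_1<\pi\}}dx\int_{\R^n\setminus E}\frac{dy}{|x-y|^{n+s}}
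\end{equation}
and minimized it within a class of symmetric and monotone sets. The unrestricted problem was solved by Cabr\'e, Csat\'o, and Mas. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{CCM}}]\label{main}
Let $n\ge2$, $s\in(0,1)$, and $\mu>0$. The functional $\PP_s$ attains its infimum over the measurable sets that are $2\pi$-periodic in $x_1$ and have volume $\mu$ in $\{-\pi<x_1<\pi\}$. Every minimizer $E$ has the following properties, modulo null sets.
\begin{itemize}
\item[$(i)$] After a translation in $x'$, we have $E=\{|x'|<u(x_1)\}$, where $u\ge0$ is $2\pi$-periodic and $u^{n-1}\in W^{s,1}(-\pi,\pi)$. Consequently, $u\in W^{\frac{s}{n-1},\,n-1}(-\pi,\pi)$.
\item[$(ii)$] After a translation in $x_1$, the function $u$ is even and is nonincreasing in $(0,\pi)$.
\item[$(iii)$] The curvature $H_s[E](x)$ takes one and the same value at all $x\in\partial E$ such that $u(x_1)>0$ and $u$ is $C^{1,\alpha}$ near $x_1$ for some $\alpha>s$.
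\item[$(iv)$] If $\mu<\mu_0$, where $\mu_0>0$ depends only on $n$, then $u$ is not constant. That is, $E$ is not a straight cylinder.
\end{itemize}
\end{theorem}

The proof in \cite{CCM} slices $E$ in two ways. Slices orthogonal to the axis are treated with the Riesz rearrangement inequality in $\R^{n-1}$ and its strict version. Slices parallel to the axis are treated with the Riesz inequality on the circle \cite{BT,FL}, its case of equality \cite{BH}, and the monotonicity of the periodic heat kernel. In both cases one must then show that the slices share a center. Compactness and the first variation come from an expression for $\PP_s$ in terms of $u$. The extension to anisotropic kernels by Alcover and Bruera \cite{AB} follows the same route, and the periodic P\'olya--Szeg\H o inequalities of Csat\'o and Mas \cite{CM} also rest on the Riesz inequalities. We know of no other proof.

We use none of these tools. Beyond basic measure theory, we rely only on the compactness of the embedding $W^{s,1}\subset L^1$ and on the strong maximum principle. Both are stated where they are needed. The deduction of existence from a $W^{s,1}$ bound on $u^{n-1}$ is kept from \cite{CCM}, but the bound now takes a few lines (Lemma~\ref{sections}). For $(iii)$ we regularize the kernel, a device used for variation formulas in \cite[Section 6]{FFMMM}.

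\subsection{Symmetry and monotonicity through reflections}

Instead of slicing, we reflect the whole set in the cylinder $\Sph^1\times\R^{n-1}$. Polarization moves mass across a mirror wherever there is room for it. It lowers $\PP_s$ strictly, unless it returns the set itself or its mirror image (Lemma~\ref{identity}). On the other hand, a set whose weighted volume $\int_F e^{-\epsilon\operatorname{dist}(x,0)}dx$ cannot be increased by polarizing towards the origin has all the symmetries in $(i)$ and $(ii)$ (Lemma~\ref{weight}). We maximize this weighted volume twice. Doing so over sets of bounded volume and perimeter produces a symmetric minimizing sequence. Doing so over the congruent copies of a minimizer shows that the minimizer is symmetric.

The second main result of \cite{CCM} is not needed for this, but it follows in the same way. Given a periodic set $E$, let $E^\per$ be the periodic set which meets each segment $(-\pi,\pi)\times\{x'\}$ in a centered open interval, of the same length as the intersection of $E$ with that segment.

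\begin{theorem}[{\cite[Theorem 1.2]{CCM}}]\label{rearr}
If $E\subset\R^n$ is measurable, $2\pi$-periodic in $x_1$, and $\PP_s[E]<+\infty$, then $\PP_s[E^\per]\le\PP_s[E]$. Equality forces $E$ to be a translate of $E^\per$ in the $x_1$-direction, modulo a null set.
\end{theorem}

The method of polarization is classical. The two-point inequality, and the choice of an extremal element in a compact class closed under polarization, are in Baernstein and Taylor \cite{BT}; they underlie the circle inequality quoted in \cite{CCM}. For the characterization of symmetric sets by polarizations see Brock and Solynin \cite{BS}, and for cases of equality see \cite{BH}. Integrals against a strictly monotone weight are used to control polarizations in \cite{VS,BF}. Minimizers of local energies are polarized directly in \cite{BWW} and, on a torus, in \cite{GWW}. Our contribution is to arrange these ideas so that one argument on the cylinder gives existence and both symmetries.

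\subsection{On the shape of minimizers: small volumes}

In the arXiv version of \cite{CCM}, statement $(iv)$ is obtained by comparing a cylinder with an array of balls. The ratio of their perimeters is bounded below by $c\,\mu^{-s/(n(n-1))}$, with a small constant $c=c(n)$. This gives a threshold that is uniform for $s\in(s_0,1)$, which is how the result is quoted in \cite{Seo}, but the threshold degenerates as $s\downarrow0$. We compare with cubes and obtain the lower bound $(c\,\mu^{-1/(n(n-1))})^s$. Since the constant is now also raised to the power $s$, this proves $(iv)$ as stated.

At the other end, Seo \cite{Seo} has shown that cylinders are the only minimizers for large volumes. We do not discuss this, nor the stability theorem announced in \cite{CCM}.

\subsection{Plan of the paper}
\begin{itemize}
\item[---] Section~\ref{s:main} contains three lemmas and the proof of Theorem~\ref{main}.
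\item[---] Section~\ref{s:rearr} deduces Theorem~\ref{rearr} from the same lemmas.
\item[---] Appendix~\ref{s:kernel} shows that the periodized kernel decreases on half a period.
\end{itemize}

\section{Existence and properties of periodic minimizers}\label{s:main}

We regard periodic sets as subsets of $M:=(\R/2\pi\Z)\times\R^{n-1}$, so that $|E|$ is the volume of one period. All sets are measurable, and we identify sets that differ by a null set. For $z\in M$, let $|z_1|\in[0,\pi]$ be the distance from $z_1$ to $2\pi\Z$, and let $\|z\|:=(|z_1|^2+|z'|^2)^{1/2}$. The periodized kernel is
\[
K(z):=\sum_{k\in\Z}\big((z_1+2k\pi)^2+|z'|^2\big)^{-\frac{n+s}2}.
\]
It depends only on $|z_1|$ and $|z'|$. For $z'\ne0$ it is strictly decreasing in both: in $|z'|$ term by term, and in $|z_1|$ by Lemma~\ref{kernel}. Splitting the inner integral in \eqref{P} into periods, or else substituting $y=x-z$, we get
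\begin{equation}\label{two}
\PP_s[E]=\frac12\int_Mdx\int_Mdy\,\big(\chi_E(x)-\chi_E(y)\big)^2K(x-y)
=\int_{\R^n}dz\,\frac{|E\setminus(E+z)|}{|z|^{n+s}}.
\end{equation}

We will use the following compactness theorem \cite[Theorems 5.4 and 7.1]{DPV}: if $\Omega\subset\R^m$ is a bounded Lipschitz domain, every bounded sequence in $W^{s,1}(\Omega)$ has a subsequence that converges in $L^1(\Omega)$. Apply it on $(-\pi,\pi)\times\{|x'|<R\}$ for $R=1,2,\dots$, and use \eqref{two} and Fatou's lemma. We find that:
\begin{itemize}
\item[(C)] If $\PP_s[F_k]$ is bounded, then there is a set $F$ such that, along a subsequence, $\chi_{F_k}\to\chi_F$ a.e. Along it, $\PP_s[F]\le\liminf\PP_s[F_k]$ and $|F|\le\liminf|F_k|$.
\end{itemize}

The first lemma will prevent volume from escaping to infinity.

\begin{lemma}\label{sections}
Let $|E|<+\infty$, and let $v(t)$ be the $(n-1)$-dimensional measure of the section $\{x':(t,x')\in E\}$. Then
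\[
\int_{-\pi}^\pi dt\int_{-\pi}^\pi d\tau\,\frac{|v(t)-v(\tau)|}{|t-\tau|^{1+s}}\le C_{n,s}\,\PP_s[E].
\]
\end{lemma}

\begin{proof}
Comparing sections, we have $|E\setminus(E+z)|\ge\int_{-\pi}^\pi dt\,(v(t)-v(t-z_1))_+$ for $z\in\R^n$. Insert this in \eqref{two} and integrate in $z'$. Since $\int_{\R^{n-1}}dz'\,|z|^{-n-s}=c_{n,s}|z_1|^{-1-s}$ by scaling,
\[
\PP_s[E]\ge c_{n,s}\int_{-\pi}^\pi dt\int_\R d\tau\,\frac{(v(t)-v(\tau))_+}{|t-\tau|^{1+s}}.
\]
Now restrict $\tau$ to $(-\pi,\pi)$ and symmetrize in $t$ and $\tau$.
\end{proof}

By a \emph{half} of $M$ we mean an open set $V$ of one of two types, together with its reflection~$\sigma$:
\begin{align*}
\text{(a)}\quad&V=\{c<x_1<c+\pi\},&&\sigma x=(2c-x_1,\,x'),\\
\text{(b)}\quad&V=\{x'\cdot e>c\},&&\sigma x=(x_1,\,x'-2(x'\cdot e-c)e).
\end{align*}
Here $c\in\R$, and $e\in\R^{n-1}$ is a unit vector. The map $\sigma$ is an isometric involution, $K(\sigma x-\sigma y)=K(x-y)$, and $M$ is the disjoint union of $V$, $\sigma V$, and the null set of fixed points of $\sigma$.

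For $x,y\in V$, passing from $z=x-y$ to $z=x-\sigma y$ strictly increases one of $|z_1|$, $|z'|$ and leaves the other unchanged. Indeed, in case (a) the quantity $\cos z_1$ drops by $2\sin(x_1-c)\sin(y_1-c)$, and in case (b) the quantity $|z'|^2$ grows by $4(x'\cdot e-c)(y'\cdot e-c)$. Therefore
\begin{equation}\label{closer}
\|x-y\|<\|x-\sigma y\|\quad\text{and}\quad K(x-y)>K(x-\sigma y)\qquad\text{for }x,y\in V,
\end{equation}
the second inequality provided that $x'\ne y'$.

Given a set $E$, put
\[
A:=(V\cap E)\setminus\sigma E,\qquad B:=(V\cap\sigma E)\setminus E,\qquad E^V:=(E\setminus\sigma B)\cup B.
\]
The set $E^V$ is the \emph{polarization} of $E$. It has the same volume as $E$. It equals $E$ if $|B|=0$, and it equals $\sigma E$ if $|A|=0$.

\begin{lemma}\label{identity}
For every set $E$ and every half $V$,
\[
\PP_s[E]=\PP_s[E^V]+2\int_Adx\int_Bdy\,\big\{K(x-y)-K(x-\sigma y)\big\}.
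\]
In particular, $\PP_s[E^V]\le\PP_s[E]$. If $\PP_s[E^V]=\PP_s[E]<+\infty$, then $E^V=E$ or $E^V=\sigma E$.
\end{lemma}

\begin{proof}
On $V$, set $a:=\chi_E+\chi_E\circ\sigma$ and $b:=\chi_E-\chi_E\circ\sigma=\chi_A-\chi_B$. Write $K$ for $K(x-y)$ and $K_\sigma$ for $K(x-\sigma y)$. Fold the double integral in \eqref{two} onto $V\times V$ and use $2p^2+2q^2=(p+q)^2+(p-q)^2$. This gives
\[
4\PP_s[E]=\int_Vdx\int_Vdy\,\Big\{(a(x)-a(y))^2(K+K_\sigma)+(b(x)-b(y))^2K+(b(x)+b(y))^2K_\sigma\Big\}.
\]
Polarization keeps $a$ and replaces $b$ by $|b|$. Thus the integrand changes only on $A\times B$ and $B\times A$, where the last two terms go from $4K$ to $4K_\sigma$. This proves the identity. The other claims follow because $K>K_\sigma$ a.e.\ in $V\times V$.
\end{proof}

For $\epsilon>0$ we define the weighted volume
\[
W_\epsilon[F]:=\int_Fdx\,e^{-\epsilon\|x\|}.
\]
The weight is integrable on $M$, so $W_\epsilon$ is continuous under the convergence in (C).

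\begin{lemma}\label{weight}
Suppose that $W_\epsilon[F^V]\le W_\epsilon[F]$ for every half $V$ of type {\rm(a)} containing $0$. Then $F=F^\per$.

If this inequality holds also for every half of type {\rm(b)} containing $0$, and $|F|<+\infty$, then $F=\{|x'|<u(x_1)\}$ for some $2\pi$-periodic $u\ge0$ which is even and is nonincreasing in $(0,\pi)$.
\end{lemma}

\begin{proof}
Let $V\ni0$ be a half for which the inequality holds, and let $B=(V\cap\sigma F)\setminus F$. Then
\[
0\ge W_\epsilon[F^V]-W_\epsilon[F]=\int_Bdx\,\big(e^{-\epsilon\|x\|}-e^{-\epsilon\|\sigma x\|}\big),
\]
and the integrand is positive by \eqref{closer}. Hence $|B|=0$, that is, $\chi_F\ge\chi_F\circ\sigma$ a.e.\ in $V$. Replace $F$ by the set of its points of density one. Comparing small balls around $p$ and $\sigma p$, we see that $\sigma p\in F$ implies $p\in F$ for \emph{every} $p\in V$.

Two points $p\ne q$ with $p'=q'$ are exchanged by a reflection of type (a). If instead $p_1=q_1$, they are exchanged by one of type (b). By \eqref{closer}, the corresponding half that contains $p$ consists of the points closer to $p$ than to $q$. It therefore contains $0$ when $\|p\|<\|q\|$. Thus the hypotheses for types (a) and (b) give, respectively,
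\begin{align}
(\tau,x')\in F,\ |t|<|\tau|\le\pi\quad&\Longrightarrow\quad(t,x')\in F,\label{ma}\\
(t,y')\in F,\ |x'|<|y'|\quad&\Longrightarrow\quad(t,x')\in F.\label{mb}
\end{align}
The first claim follows from \eqref{ma}.

For the second, let $u(t):=\sup\{|y'|:(t,y')\in F\}$, with $\sup\varnothing=0$. By \eqref{mb}, the set $F$ lies between $\{|x'|<u(x_1)\}$ and $\{|x'|\le u(x_1)\}$. By \eqref{ma}, $u(t)\ge u(\tau)$ whenever $|t|<|\tau|\le\pi$. So $u$ is nonincreasing in $(0,\pi)$, and $u(-t)=u(t)$ at its points of continuity there. It is finite for $t\ne0$ because $|F|<+\infty$. Changing $u$ on a countable set makes it even and finite everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There are four parts.

\smallskip
{\it\underline{Part 1} (\underline{Existence}).}
The infimum $I$ is finite by \eqref{two}, since the straight cylinder $Z$ of volume $\mu$ satisfies $|Z\setminus(Z+z)|\le C\min\{1,|z|\}$. Let $|E_k|=\mu$ and $\PP_s[E_k]\to I$, with each $\PP_s[E_k]$ finite. Choose $\epsilon_k>0$ so small that $W_{\epsilon_k}[E_k]>\mu-1/k$. By (C), $W_{\epsilon_k}$ has a maximizer $F_k$ in the class
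\[
\{F:\ |F|\le\mu,\ \PP_s[F]\le\PP_s[E_k]\}.
\]
This class is closed under polarization by Lemma~\ref{identity}. Hence $F_k=\{|x'|<u_k(x_1)\}$ by Lemma~\ref{weight}. Moreover,
\[
\mu-1/k<W_{\epsilon_k}[F_k]\le|F_k|\le\mu.
\]
By Lemma~\ref{sections}, the functions $u_k^{n-1}$ are bounded in $W^{s,1}(-\pi,\pi)$. A subsequence thus converges in $L^1(-\pi,\pi)$ and a.e.\ to some $u^{n-1}$ with $u\ge0$. For $E:=\{|x'|<u(x_1)\}$ we get $|E|=\mu$ and $\chi_{F_k}\to\chi_E$ a.e. Fatou's lemma gives $\PP_s[E]\le I$, so $E$ is a minimizer.

\smallskip
{\it\underline{Part 2} (\underline{Symmetry and monotonicity}).}
Let $E$ be any minimizer. The maps
\[
\phi(x)=(\pm x_1+c_1,\ Rx'+c'),\qquad R\in O(n-1),\ (c_1,c')\in M,
\]
form a group. They preserve volume and $\PP_s$, and they include all the reflections $\sigma$. The function $\phi\mapsto W_1[\phi E]=\int_Edx\,e^{-\|\phi(x)\|}$ is positive and continuous. By dominated convergence it tends to $0$ as $|c'|\to\infty$, uniformly in the other parameters, which range over a compact set. It therefore attains its maximum, at some $F=\phi E$.

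Since $F$ is a minimizer, Lemma~\ref{identity} shows that each $F^V$ equals $F$ or $\sigma F=\sigma\phi E$. In either case $W_1[F^V]\le W_1[F]$. By Lemma~\ref{weight}, $F=\{|x'|<u(x_1)\}$ with $u$ even and nonincreasing in $(0,\pi)$. Such a set is invariant under $x\mapsto(\pm x_1,Rx')$, so $E=\phi^{-1}F$ is a translate of $F$.

Lemma~\ref{sections} gives $u^{n-1}\in W^{s,1}(-\pi,\pi)$. Then $u\in W^{\frac s{n-1},\,n-1}(-\pi,\pi)$, because $|p-q|^{n-1}\le|p^{n-1}-q^{n-1}|$ for $p,q\ge0$. This proves $(i)$ and $(ii)$.

\smallskip
{\it\underline{Part 3} (\underline{Constant curvature}).}
Let $E=\{|x'|<u(x_1)\}$ be a minimizer. Let $U\subset\R/2\pi\Z$ be the open set of points near which $u$ is positive and $C^{1,\alpha}$ for some $\alpha>s$. Take $\xi\in C_c^\infty(U)$ with $\int\xi=0$. For $|t|\le t_0$, with $t_0$ small, define $E_t=\{|x'|<u_t(x_1)\}$ by adding $t\xi(x_1)$ to the measure of each section of $E$. Then $|E_t|=\mu$ and $|E_t\triangle E_\tau|=|t-\tau|\,\|\xi\|_{L^1}$.

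Let $K_\delta\in L^1(M)\cap L^\infty(M)$ be the periodization of $|z|^{-n-s}\chi_{\{|z|>\delta\}}$, and let $\PP^\delta$ be the perimeter with kernel $K_\delta$. The truncated integral in \eqref{NMC} is $H^\delta[E]:=K_\delta*(1-2\chi_E)$. The function $H^\delta[E_t](x)$ is continuous in $(t,x)$ and radial in $x'$. For $x_1\in U$, call $h_\delta(t,x_1)$ its value at $|x'|=u_t(x_1)$.

Put $f:=\chi_{E_\tau}-\chi_{E_t}$. Expanding $\PP^\delta[F]=\int_M\chi_F\,K_\delta*(1-\chi_F)$, we obtain
\[
\PP^\delta[E_\tau]-\PP^\delta[E_t]=\int_Mf\,H^\delta[E_t]-\int_Mf\,(K_\delta*f).
\]
The last term is $O(|\tau-t|^2)$. On the section at $x_1$, the function $f$ has one sign, has integral $(\tau-t)\xi(x_1)$, and vanishes unless $|x'|$ lies between $u_t(x_1)$ and $u_\tau(x_1)$. Hence $\frac d{dt}\PP^\delta[E_t]=\int_U\xi\,h_\delta(t,\cdot)$, and
\begin{equation}\label{var}
\PP^\delta[E_t]=\PP^\delta[E]+\int_0^td\tau\int_Udx_1\,\xi(x_1)\,h_\delta(\tau,x_1).
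\end{equation}

We now let $\delta\downarrow0$. Fix a compact set $J\subset U$. For some $\alpha\in(s,1]$, the hypersurfaces $\partial E_t$ are uniformly $C^{1,\alpha}$ near their points $x$ with $x_1\in J$. Thus, on a sphere of small radius $r$ around such a point, $E_t$ differs from its tangent half-space by a set of area at most $Cr^{n-1+\alpha}$. The half-space contributes zero to the integral \eqref{NMC} over each such sphere. Consequently, for small $\delta>\delta'>0$,
\[
|h_\delta-h_{\delta'}|\le C\int_{\delta'}^\delta dr\,r^{\alpha-s-1}\le C\delta^{\alpha-s}\qquad\text{in }[-t_0,t_0]\times J.
\]
So $h_\delta$ converges locally uniformly to a continuous function $h$, and $h(0,x_1)=H_s[E](x)$ when $|x'|=u(x_1)$. Since $\PP^\delta\uparrow\PP_s$, formula \eqref{var} holds with $\PP_s$ and $h$ in place of $\PP^\delta$ and $h_\delta$. Minimality now gives $\int_U\xi\,h(0,\cdot)=0$. This holds for all $\xi\in C_c^\infty(U)$ of zero mean, so $h(0,\cdot)$ is a single constant on $U$, whether or not $U$ is connected. This proves $(iii)$.

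\smallskip
{\it\underline{Part 4} (\underline{Small volumes}).}
Assume that $\ell:=\mu^{1/n}<2\pi$. Let $Q\subset M$ be a coordinate cube of side $\ell$, and let $Z=\{|x'|<\rho\}$ be the cylinder of volume $\mu$, so that $\rho=c_n\mu^{1/(n-1)}$. For $z\in\R^n$ we have
\[
|Q\setminus(Q+z)|\le\mu\min\Big\{1,\frac{\sqrt n\,|z|}\ell\Big\},\qquad
|Z\setminus(Z+z)|\ge\mu\min\Big\{1,\frac{|z'|}{2\rho}\Big\}.
\]
The first bound follows from $|Q\setminus(Q+z)|\le\ell^{n-1}\sum_i|z_i|$. For the second, note that a chord of $Z$ parallel to $(0,z')$ has length $L\le2\rho$, and that $Z+z$ misses a part of it of length $\min\{L,|z'|\}\ge L\min\{1,|z'|/(2\rho)\}$.

Insert these bounds in \eqref{two}, pass to polar coordinates, and use
\[
\int_0^\infty dr\,\frac{\min\{1,\beta r\}}{r^{1+s}}=\frac{\beta^s}{s(1-s)}\qquad(\beta\ge0).
\]
With $\omega$ the uniform probability measure on $\Sph^{n-1}$, this yields
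\[
\frac{\PP_s[Z]}{\PP_s[Q]}\ge\Big(\frac\ell{2\sqrt n\,\rho}\Big)^s\int_{\Sph^{n-1}}d\omega(\theta)\,|\theta'|^s
\ge\Big(\frac{\kappa_n\,\ell}{2\sqrt n\,\rho}\Big)^s,
\qquad\kappa_n:=\exp\int_{\Sph^{n-1}}d\omega(\theta)\,\log|\theta'|.
\]
The last step is Jensen's inequality, and $\kappa_n>0$ because $\log|\theta'|$ is integrable for $n\ge2$. Finally, $\ell/\rho=c_n^{-1}\mu^{-1/(n(n-1))}$. Hence the last parenthesis exceeds $1$ when $\mu$ is below a constant depending only on $n$. Then $Z$ is not a minimizer for any $s\in(0,1)$, which is $(iv)$.
\end{proof}

\section{The periodic symmetric decreasing rearrangement}\label{s:rearr}

We repeat Parts 1 and 2 above, using only halves of type (a). Polarizing with respect to such a half preserves the length of the intersection with each circle $\{x'=\text{const}\}$. Thus $(F^V)^\per=F^\per$.

\begin{proof}[Proof of Theorem~\ref{rearr}]
Consider the class of sets $F$ with $F^\per=E^\per$ and $\PP_s[F]\le\PP_s[E]$. It is closed under the convergence in (C), since the lengths just mentioned converge for a.e.\ $x'$. Hence it contains a maximizer $F$ of $W_1$. By Lemma~\ref{identity}, the class is also closed under polarizations of type (a). Lemma~\ref{weight} then gives $F=F^\per=E^\per$, and so $\PP_s[E^\per]\le\PP_s[E]$.

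Suppose that equality holds. Among the maps $\phi(x)=(\pm x_1+c,x')$, which form a compact group, choose one maximizing $W_1[\phi E]$, and now set $F:=\phi E$. For $V$ of type (a), the inequality just proved gives
\[
\PP_s[F]=\PP_s[E^\per]=\PP_s[(F^V)^\per]\le\PP_s[F^V].
\]
By Lemma~\ref{identity}, $F^V$ equals $F$ or $\sigma F$, whence $W_1[F^V]\le W_1[F]$. By Lemma~\ref{weight}, $F=F^\per=E^\per$. As $E^\per$ is even in $x_1$, the set $E=\phi^{-1}E^\per$ is a translate of it in the $x_1$-direction.
\end{proof}

\appendix

\section{Strict monotonicity of the periodized kernel}\label{s:kernel}

The next lemma is proved in \cite{CCM} by writing the kernel as a superposition of periodic heat kernels, whose derivatives have a sign by the parabolic maximum principle. One can instead apply a maximum principle to the derivative of the kernel itself. The reason is that $(t^2+a^2)^{-\gamma/2}$ is the Newtonian kernel in ``dimension $\gamma+2$'', as in Weinstein's axially symmetric potential theory \cite{Wei}.

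We use Hopf's strong maximum principle \cite[Theorem 3.5]{GT}: a $C^2$ solution of $\Delta\psi+b\cdot\nabla\psi=0$ in a connected open set, with $b$ locally bounded, is constant if it attains its infimum.

\begin{lemma}\label{kernel}
Let $\gamma>1$ and $g(t,a):=\sum_{k\in\Z}((t+2k\pi)^2+a^2)^{-\gamma/2}$. For every $a>0$, the function $g(\cdot,a)$ is strictly decreasing in $[0,\pi]$.
\end{lemma}

\begin{proof}
The series can be differentiated term by term away from $2\pi\Z\times\{0\}$. With $r^2=t^2+a^2$, we have $(\partial_{tt}+\partial_{aa})r^{-\gamma}=\gamma^2r^{-\gamma-2}=-\frac\gamma a\,\partial_ar^{-\gamma}$. Therefore
\[
\psi(t,a):=-\frac1\gamma\,\partial_tg(t,a)=\sum_{k\in\Z}\frac{t+2k\pi}{((t+2k\pi)^2+a^2)^{1+\gamma/2}}
\]
solves $\psi_{tt}+\psi_{aa}+\frac\gamma a\psi_a=0$ in the half-strip $S:=(0,\pi)\times(0,\infty)$. It is continuous in $\overline S\setminus\{(0,0)\}$ and tends to $0$ uniformly as $a\to\infty$. It vanishes on the vertical sides, since $g$ is even about $t=0$ and about $t=\pi$. On the bottom side,
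\[
\psi(t,0)=\sum_{k\ge0}\big\{(2k\pi+t)^{-\gamma-1}-(2k\pi+2\pi-t)^{-\gamma-1}\big\}>0\qquad(0<t<\pi).
\]
Near the origin, the term $k=0$ of $\psi$ is positive in $S$, while the sum of the other terms is continuous and vanishes at $(0,0)$.

Thus $\liminf\psi\ge0$ at every point of $\partial S$ and at infinity. If $\psi\le0$ somewhere in $S$, then $\psi$ attains its infimum in $S$, and hence is a nonpositive constant. This contradicts its positivity on the bottom side. So $\psi>0$ in $S$.
\end{proof}

\end{document}
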